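# A short proof of the positive mass theorem for static causal fermion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Platzer proved that the total mass of an asymptotically flat, κ-scalable static causal fermion system is a multiple of the integral of a local energy density. Positivity and rigidity follow from this formula. We prove the whole theorem in one page, using only first derivatives and the basic theorems of integration. The original proof normalizes two flux integrals so that each converges. This requires a rescaling, the theory of inner solutions and a non-compact Moser lemma. We show that no normalization is needed: the divergent parts of both fluxes are multiples of the same volume, and they cancel because the mass is finite.

## 1. Introduction

### Previous results

The positive mass theorem of Finster and Platzer [1, Theorem 1.9] consists of the identity

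$$
\mathfrak M(\tilde\mu,\mu)=g\int_{\tilde N}(\tilde\ell-\tilde\ell_\infty)\,d\tilde\mu
$$

and the resulting positivity and rigidity statements. Their proof varies the Lagrange multiplier $\kappa$ and has four stages.

1. It sets up the jet calculus and the linearized field operator, which involves second derivatives of the Lagrangian [1, §§2.1.1–2.1.2].
2. It uses the freedom to rescale the measures to prescribe the derivative of the other Lagrange multiplier $\mathfrak s$ [1, §§3.4, 5.1]. This gives the variation an unwanted scalar component.
3. It removes that component by adding an inner solution. This requires solving $\operatorname{div}u=a$ on a non-compact manifold [1, Lemma 2.7] and showing that $(\operatorname{div}u,u)$ solves the linearized field equations [1, Lemma 2.6]. For this stage, all of space is assumed to be a smooth connected oriented manifold, and $u$ is assumed to satisfy additional regularity and decay conditions.
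4. It integrates the resulting "equations of linearized gravity" [1, Proposition 5.1].

Finster and Kamran [2] later gave a simpler proof of the inequality $\mathfrak M\ge0$ under different hypotheses. They assume that the vacuum minimizes the action, glue a piece of $\tilde\mu$ into it, and compare actions. Their argument needs neither an energy condition nor a variation of $\kappa$. However, it requires minimality rather than criticality, and it gives an inequality rather than the identity above. I know of no proof of the identity other than the one in [1].

### What is new

We prove the identity, positivity and rigidity without stages 1–3. Those stages serve to make the flux of each of the two measures converge separately, but the theorem involves only their difference. Without normalization, that difference is the desired integral plus a constant times the volume. The mass is finite and the total volume is infinite, so the constant is zero.

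The proof therefore solves no equation, takes no second derivative, and drops the additional assumptions of stage 3. It also leaves the vector fields in the hypothesis unchanged, so there is no need to check that the hypothesis survives a modification of them.

Two ideas are retained from earlier work. Differentiating in $\kappa$ is due to [1], and Step 2 below is an unnormalized form of the computation in their stage 4. Evaluating surface layer integrals by antisymmetry goes back to Finster and Kleiner [3]. No result of these papers is assumed.

Section 2 states the theorem and Section 3 proves it. Section 4, which is not needed for the proof, gives an example. It shows that the hypotheses can be met with positive mass, and that a convention used in [1] cannot be dropped. The separate comparison with the ADM mass in [1] is not treated here.

## 2. The theorem

### Definitions

We recall the definitions of [1, §1]. Let $\mathcal G$ be a smooth manifold, and let $\mathcal L,\mathcal T:\mathcal G\times\mathcal G\to[0,\infty)$ be symmetric and lower semicontinuous. For static causal fermion systems these kernels are time integrals of non-negative continuous functions, so they are lower semicontinuous by Fatou's lemma.

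Given $\kappa,\mathfrak s>0$ and a locally finite Borel measure $\mu$ with support $N$, put $\mathcal L_\kappa=\mathcal L+\kappa\mathcal T$ and

$$
\ell(x)=\int_N\mathcal L(x,y)\,d\mu(y)-\mathfrak s,\qquad
\mathfrak t(x)=\int_N\mathcal T(x,y)\,d\mu(y),\qquad
\ell_\kappa=\ell+\kappa\mathfrak t .
$$

The *Euler–Lagrange equations* are

$$
\ell_\kappa|_N\equiv\inf_{\mathcal G}\ell_\kappa=0. \tag{1}
$$

Let $\mu$ and $\tilde\mu$ satisfy (1) with the same $\kappa$ and $\mathfrak s$. Objects belonging to $\tilde\mu$ carry a tilde.

**Mass.** Set

$$
n(x)=\int_{\tilde N}\mathcal L_\kappa(x,y)\,d\tilde\mu(y),\qquad
\tilde n(x)=\int_N\mathcal L_\kappa(x,y)\,d\mu(y).
$$

The measures are *asymptotically close* if both are σ-finite with infinite total volume, $n-\mathfrak s\in L^1(\mu)$, and $\tilde n-\mathfrak s\in L^1(\tilde\mu)$. The *total mass* $\mathfrak M=\mathfrak M(\tilde\mu,\mu)$ is then the limit of

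$$
-\mathfrak s\big(\tilde\mu(\tilde\Omega)-\mu(\Omega)\big)
+\int_{\tilde\Omega}d\tilde\mu(x)\int_{N\setminus\Omega}d\mu(y)\,\mathcal L_\kappa(x,y)
-\int_{\Omega}d\mu(x)\int_{\tilde N\setminus\tilde\Omega}d\tilde\mu(y)\,\mathcal L_\kappa(x,y) \tag{2}
$$

along exhaustions $\Omega\nearrow N$ and $\tilde\Omega\nearrow\tilde N$ by sets of finite volume.

**Flux.** Let $u$ be a vector field on $\mathcal G$ along $N$. Its surface layer integral, or *flux*, is

$$
\gamma^\Omega_\mu(u)=\int_\Omega d\mu(x)\int_{N\setminus\Omega}d\mu(y)\,(D_{1,u}-D_{2,u})\mathcal L_\kappa(x,y).
$$

Here $D_{1,u}$ and $D_{2,u}$ differentiate the first and second argument in the directions $u(x)$ and $u(y)$, respectively.

**Vacuum.** The measure $\mu$ has *one asymptotic end of dimension $k$* if, outside a relatively compact open set $I\subset N$, its support is diffeomorphic to $\mathbb R^k\setminus B_R$, and $\mu$ has there a smooth positive density tending to $1$. It is a *vacuum measure* if in addition $\ell$ equals a constant $\ell_\infty$ on $N$.

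**Asymptotic flatness.** The measure $\tilde\mu$ is *asymptotically flat* if the following hold.

- It is asymptotically close to a vacuum measure $\mu$.
- It has one asymptotic end of the same dimension, $\tilde\ell$ has a limit $\tilde\ell_\infty$ at infinity, and $\tilde\ell-\tilde\ell_\infty\in L^1(\tilde\mu)$.
- One has $\tilde\mu=F_*\mu$, where $F:N\to\tilde N$ maps $I$ onto $\tilde I$ and $N\setminus I$ diffeomorphically onto $\tilde N\setminus\tilde I$. Moreover, for some vector field $w$ along $N$,

$$
\mathfrak M=\lim_{\Omega\nearrow N}\gamma_\mu^\Omega(w). \tag{3}
$$

This is [1, Definition 1.5] together with the comment following it.

From now on, $\Omega$ runs through an exhaustion of $N$ by compact sets containing $I$, and $\tilde\Omega=F(\Omega)$. The sets $\tilde\Omega$ are relatively compact and exhaust $\tilde N$. Since $F^{-1}(\tilde\Omega)=\Omega$,

$$
\tilde\mu(\tilde\Omega)=\mu(\Omega)\longrightarrow\infty. \tag{4}
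$$

**Scalability.** The measure $\mu$ is *κ-extendable* if there are maps $F_\tau:N\to\mathcal G$, for $|\tau|<1$, with the following properties.

- $F_0=\mathrm{id}$, and $v=\partial_\tau F_\tau|_{\tau=0}$ exists.
- The measure $\mu_\tau=(F_\tau)_*\mu$ satisfies (1) with parameters $\kappa(\tau)$ and $\mathfrak s(\tau)$, where the parametrization is chosen so that $\kappa'(0)=-\kappa$.

We impose no condition on $\mathfrak s(\tau)$. The asymptotically flat measure $\tilde\mu$ is *κ-scalable* if both measures are κ-extendable and, for suitable families,

$$
w=g\,(\tilde v-v) \tag{5}
$$

with a constant $g\in\mathbb R$, the *gravitational coupling constant*.

### Two conventions of [1]

The original proof uses the following two conventions. We adopt them and state them explicitly.

**(R) First variations are taken under the integral sign.** The first derivatives of $\mathcal L_\kappa$ along the vector fields above exist and are linear in the field. They are integrable in $y$, and integrable over $K\times N$ for compact $K\subset N$. For $x\in N$, the derivatives

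$$
D_v\ell_\kappa(x)
\qquad\text{and}\qquad
\frac{d}{d\tau}\Big|_{\tau=0}\int_N\mathcal L_{\kappa(\tau)}(F_\tau x,F_\tau y)\,d\mu(y)
$$

are given by the chain rule under the integral sign. The same holds for $\tilde\mu$. This is the first-order part of the regularity used in [1, Definitions 2.1–2.2 and §5.1].

**(I) The meaning of (5).** The field $\tilde v$ lives along $\tilde N$, whereas $v$ and $w$ live along $N$. So (5) means $w=g(\hat v-v)$, where $\hat v$ is a field along $N$ that represents $\tilde v$. The property of this identification used in [1, §5.2] is that the flux of $\tilde v$ at infinity can be computed "just as well" with either measure:

$$
\gamma_\mu^\Omega(\hat v)-\gamma_{\tilde\mu}^{\tilde\Omega}(\tilde v)\longrightarrow0. \tag{6}
$$

This property is not derived in [1]. Section 4 shows that it has to be read as part of the definition of κ-scalability.

### Statement

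**Theorem** (Finster–Platzer). *Let $\tilde\mu$ be asymptotically flat and κ-scalable. Then*

$$
\mathfrak M(\tilde\mu,\mu)=g\int_{\tilde N}(\tilde\ell-\tilde\ell_\infty)\,d\tilde\mu. \tag{7}
$$

*If $g>0$ and the local energy condition $\tilde\ell\ge\tilde\ell_\infty$ holds on $\tilde N$, then $\mathfrak M\ge0$. If moreover $\mathfrak M=0$, then $\tilde\mu$ is a vacuum measure.*

## 3. Proof

**Step 1. The mass is finite.** The integral of $\mathcal L_\kappa$ over $\tilde\Omega\times\Omega$ is at most $\int_{\tilde\Omega}\tilde n\,d\tilde\mu<\infty$. Add it to both double integrals in (2). By the symmetry of $\mathcal L_\kappa$, the expression (2) equals

$$
\int_{\tilde\Omega}(\tilde n-\mathfrak s)\,d\tilde\mu-\int_\Omega(n-\mathfrak s)\,d\mu .
$$

Both integrands are integrable, so the limit is finite.

**Step 2. The flux is the integral of $\ell$, up to a multiple of the volume.** Every $x\in N$ minimizes $\ell_\kappa$. Hence

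$$
\int_N D_{1,v}\mathcal L_\kappa(x,y)\,d\mu(y)=D_v\ell_\kappa(x)=0. \tag{8}
$$

For each $\tau$, the point $F_\tau x$ lies in $\operatorname{supp}\mu_\tau$ for $\mu$-almost every $x$. So, for $x$ outside a single null set, (1) gives

$$
\int_N\mathcal L_{\kappa(\tau)}(F_\tau x,F_\tau y)\,d\mu(y)=\mathfrak s(\tau)
\qquad\text{for all rational }\tau\in(-1,1).
$$

The derivative of the left side at $\tau=0$ is therefore a number $\sigma$ that does not depend on $x$. Since $\kappa'(0)\,\mathfrak t=-\kappa\mathfrak t=\ell$ on $N$, this says that

$$
\int_N(D_{1,v}+D_{2,v})\mathcal L_\kappa(x,y)\,d\mu(y)=\sigma-\ell(x). \tag{9}
$$

Subtracting (9) from twice (8) gives

$$
\int_N(D_{1,v}-D_{2,v})\mathcal L_\kappa(x,y)\,d\mu(y)=\ell(x)-\sigma .
$$

Integrate over $x\in\Omega$. The integrand on the left is antisymmetric in $x$ and $y$, so by Fubini's theorem the region $\Omega\times\Omega$ contributes zero. The same argument applies to $\tilde\mu$, with a constant $\tilde\sigma$. We obtain

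$$
\gamma_\mu^\Omega(v)=\int_\Omega(\ell-\sigma)\,d\mu,\qquad
\gamma_{\tilde\mu}^{\tilde\Omega}(\tilde v)=\int_{\tilde\Omega}(\tilde\ell-\tilde\sigma)\,d\tilde\mu. \tag{10}
$$

**Step 3. The volume terms cancel.** Insert (5), (6) and (10) into (3). Since $\ell\equiv\ell_\infty$ on $N$ and $\tilde\mu(\tilde\Omega)=\mu(\Omega)$,

$$
\mathfrak M=\lim_{\Omega\nearrow N}\left(g\int_{\tilde\Omega}(\tilde\ell-\tilde\ell_\infty)\,d\tilde\mu+c\,\mu(\Omega)\right),
\qquad c=g\,(\tilde\ell_\infty-\tilde\sigma-\ell_\infty+\sigma).
$$

The integral has a finite limit because $\tilde\ell-\tilde\ell_\infty\in L^1(\tilde\mu)$. The mass is finite by Step 1, while $\mu(\Omega)\to\infty$. Hence $c=0$, and (7) follows.

**Step 4. Positivity and rigidity.** Suppose $g>0$ and $\tilde\ell\ge\tilde\ell_\infty$ on $\tilde N$. Then (7) gives $\mathfrak M\ge0$.

If $\mathfrak M=0$, the set $U=\{x\in\mathcal G:\tilde\ell(x)>\tilde\ell_\infty\}$ is $\tilde\mu$-null. It is also open, since $\tilde\ell$ is lower semicontinuous by Fatou's lemma. An open null set does not meet the support, so $\tilde\ell\equiv\tilde\ell_\infty$ on $\tilde N$. As $\tilde\mu$ has one asymptotic end, it is a vacuum measure. ∎

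**Remark 1 (critical measures).** The proof uses (1) only through two consequences: each $\ell_{\kappa(\tau)}$ vanishes on the support of its measure, and $D_v\ell_\kappa=0$ on $N$, and likewise with tildes. These are instances of the weak Euler–Lagrange equations. The proof therefore also covers the version for critical measures mentioned in [1], in which $v$ and $\tilde v$ are among the test directions.

**Remark 2 (singular spaces).** The structure of the ends enters the proof of (7) only through (4). Thus (7) also holds for discrete or singular supports, and for several ends, provided that (3) and (6) hold along exhaustions by relatively compact sets of equal volume. In that setting, $\tilde\ell_\infty$ denotes the constant for which $\tilde\ell-\tilde\ell_\infty$ is assumed integrable.

## 4. The convention (I) cannot be dropped

First, (I) loses nothing compared with [1]. The normalization made there is $\sigma=\ell_\infty$ and $\tilde\sigma=\tilde\ell_\infty$. With this normalization and an arbitrary representative $\hat v$, equations (3), (5) and (10) give

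$$
\mathfrak M=g\int_{\tilde N}(\tilde\ell-\tilde\ell_\infty)\,d\tilde\mu
+\lim_{\Omega\nearrow N}g\left(\gamma_\mu^\Omega(\hat v)-\gamma_{\tilde\mu}^{\tilde\Omega}(\tilde v)\right).
$$

So for $g\ne0$, every identification under which the mass formula of [1] holds satisfies (6). For $g=0$, the formula follows from (3) and (5) alone.

Second, (6) does not follow from the other hypotheses.

**Proposition.** *There are smooth kernels $\mathcal L,\mathcal T$ and measures $\mu,\tilde\mu$ as in Section 2, with $g=1$ and satisfying the local energy condition, of each of the following kinds.*

*(a) All hypotheses of the theorem hold, and $\mathfrak M=1$.*

*(b) All hypotheses except (6) hold, $\hat v$ is obtained by copying the components of $\tilde v$ in a global chart, and $\mathfrak M=-1$.*

The kernels belong to the general framework of [1, §1]. They are not claimed to arise from operators on a Hilbert space.

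*Proof.* Let $K\in C_c^\infty(\mathbb R^3)$ be an even probability density, and put

$$
a(x)=\frac{x}{4\pi(1+|x|^2)^{3/2}},\qquad
B(x,y)=a(y)\cdot(\nabla K)(x-y),\qquad
m=K*\operatorname{div}a .
$$

Since $\operatorname{div}a=\frac{3}{4\pi}(1+|x|^2)^{-5/2}$, the function $m$ is positive, tends to zero at infinity, and has integral $1$. Moreover,

$$
\int B(x,y)\,dy=m(x),\qquad \int B(y,x)\,dy=0 .
$$

Let $\mathcal G=\mathbb R^3\times(-1,2)$. Take $\beta(\eta)=2-\eta$ in case (a) and $\beta(\eta)=1+\eta$ in case (b). Define

$$
\psi_\kappa(\theta,\eta)=\beta(\eta)(\theta-\eta)^2+\eta(2-\kappa-\eta),
$$

$$
\mathcal L_\kappa\big((x,\theta),(y,\eta)\big)
=(1+\kappa)P(x-y)+B(x,y)\,\psi_\kappa(\theta,\eta)+B(y,x)\,\psi_\kappa(\eta,\theta),
$$

where $P\in C_c^\infty(\mathbb R^3)$ is even and non-negative. This kernel is symmetric and affine in $\kappa$, so it has the form $\mathcal L+\kappa\mathcal T$. Both $\mathcal L$ and $\mathcal T$ are non-negative once $P$ is large enough on $\operatorname{supp}K$.

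Let $C=\int P$, and let $\lambda_\eta$ be Lebesgue measure on $\mathbb R^3\times\{\eta\}$. Then

$$
\int\mathcal L_\kappa\big((x,\theta),\cdot\big)\,d\lambda_\eta=(1+\kappa)C+m(x)\,\psi_\kappa(\theta,\eta). \tag{11}
$$

Hence $\lambda_0$ and $\lambda_{2-\kappa}$ satisfy (1) with $\mathfrak s=(1+\kappa)C$, for $0<\kappa<2$. Choose

$$
\kappa(\tau)=1-\tau,\qquad \mu_\tau=\lambda_0,\qquad \tilde\mu_\tau=\lambda_{1+\tau},
$$

and let $F$, $F_\tau$ and $\tilde F_\tau$ be translations in $\theta$. Then $v=0$ and $\tilde v=\partial_\theta$. Convention (R) holds because the kernel is smooth and vanishes for large $|x-y|$.

From (11) we read off

$$
\ell|_N=-C,\qquad \tilde\ell|_{\tilde N}=-C+m,\qquad
\tilde n-\mathfrak s=\beta(0)\,m,\qquad n-\mathfrak s=\beta(1)\,m .
$$

So $\mu$ is a vacuum measure, the two measures are asymptotically close, and $\tilde\ell-\tilde\ell_\infty=m$ is positive and integrable. By Step 1, $\mathfrak M=\beta(0)-\beta(1)$, which is $1$ in case (a) and $-1$ in case (b).

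Applying $\partial_\theta-\partial_\eta$ to (11) at $\theta=\eta\in\{0,1\}$ and $\kappa=1$, and using antisymmetry as in Step 2, gives

$$
\gamma_\mu^\Omega(\partial_\theta)=-\int_\Omega m\,dx,\qquad
\gamma_{\tilde\mu}^{\tilde\Omega}(\partial_\theta)=\int_\Omega m\,dx .
$$

In case (a), take $w=\hat v=-\partial_\theta$. Then (3), (5) and (6) hold with $g=1$.

In case (b), take $w=\hat v=\partial_\theta$. Then (3) and (5) hold with $g=1$, although $\mathfrak M=-1$. ∎

In case (b), $w$ is exactly the coordinate displacement $F-\mathrm{id}$. Replacing the coordinate $\theta$ by $e^{-|x|^2}\theta$ makes this displacement decay rapidly and preserves all the relations above. So requiring $F$ to tend to the identity in a chart is no substitute for (6).

## References

Numbered statements of [1] refer to its arXiv version.

[1] F. Finster and A. Platzer, *A positive mass theorem for static causal fermion systems*, Adv. Theor. Math. Phys. 25 (2021); arXiv:1912.12995.

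[2] F. Finster and N. Kamran, *A positive quasilocal mass for causal variational principles*, Calc. Var. Partial Differential Equations 64 (2025), article 91; arXiv:2310.07544.

[3] F. Finster and J. Kleiner, *Noether-like theorems for causal variational principles*, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1506.09076.
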